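\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\gggg{\gamma\gamma\to\gamma\gamma}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\mathop{\rm Re}}

\begin{document}

\title{\boldmath Little Higgs model effects in $\gggg$ beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heavy states of Little Higgs (LH) models affect $\gggg$ scattering at TeV
energies. Existing predictions treat their loops, and the $W$ loop that
dominates the Standard Model (SM) amplitude, at lowest order. In this work we
sum the three highest powers of $L=\ln(s/M_W^2)$ at every loop order, for all
helicities and with the full dependence on the heavy masses. This includes all
logarithms of the two-loop amplitude at leading power. At $90^\circ$ the SM
rate falls to $0.55$ of its one-loop value at 2~TeV, and to $0.44$ at 3~TeV.
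The LH signals acquire a dependence on isospin and hypercharge separately, and
that of a 1~TeV $W_H$ is halved just above threshold. The helicity pattern that
identifies the spin at a threshold is unchanged. Below threshold the
helicity-flip amplitudes decouple as $1/m^2$, more slowly than at one loop.
\end{abstract}

\section{Introduction}

Photon-photon scattering is a clean probe of new charged particles at a linear
collider run in the $\gamma\gamma$ mode, because it begins at one loop. Above a
few hundred GeV the SM amplitude is dominated by the $W$ loop and is mostly
imaginary \cite{JT,GPR}. A new particle is seen mainly through its interference
with this amplitude, so both the size and the phase of the amplitude must be
known.

LH models supply such particles. They keep the Higgs boson light by making it a
pseudo-Goldstone boson of a symmetry broken at a scale $f$. The Littlest Higgs
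model contains a heavy gauge triplet $W_H$, a scalar triplet $\Phi$ with a doubly
charged member, and a top partner $T$. Its version with T-parity adds a second
top partner and mirror fermions \cite{LH}. Choudhury, Goyal, Cornell and Gaur
\cite{CGCG} evaluated $\gggg$ at one loop in both models. They found deviations
from the SM near the pair thresholds, most strikingly in the polarized
cross-sections $\sigma_3$ and $\sigma'_{33}$, which are sensitive to the spin in
the loop \cite{GPR}. LHC data now require $f\gtrsim1$~TeV even with T-parity
\cite{DMRS}, so these thresholds lie where $\alpha_2L^2/\pi\simeq0.3$--$0.6$.
Here $\alpha_2$ is the $SU(2)$ coupling. One loop is not enough in this region.

Since then the QCD and QED corrections to the fermion loops have been computed
at two loops with full mass dependence \cite{ACS1}, extending \cite{BDDGW}, and
at three loops for massless fermions \cite{BCGO}. The most complete SM
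prediction we know of \cite{ACS2} also resums Coulomb terms, but includes the
$W$ loop only at lowest order. So do the studies of heavy charged particles in
\cite{BSM}.

Electroweak logarithms are well understood for processes with a Born amplitude
\cite{Sud,DMP,CFKM}. In particular, the general two-loop result of \cite{DMP}
contains the angular-dependent $L^3$ terms, and so should fix the first of the
three towers obtained here. We use the factorization formula of Chiu, Fuhrer,
Kelley and Manohar \cite{CFKM} and the massive four-gluon amplitudes of Bern and
Morgan \cite{BM}. Soft $W$ exchange generates a neutral amplitude from a charged
Born amplitude, by the mechanism known from wino annihilation to photons
\cite{wino}. What is new is the resummed four-photon amplitude,
eqn~(\ref{main}), its two-loop expansion, eqn~(\ref{two}), and their
consequences for the SM and LH cross-sections.

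\section{The $\gggg$ cross-sections}

We use the helicity amplitudes of \cite{GPR}. The independent ones are
$F_{++++}$, $F_{++--}$ and $F_{+++-}$. The amplitudes $F_{+-+-}$ and $F_{+--+}$
follow from the first by $s\leftrightarrow u$ and $s\leftrightarrow t$. All six
polarized cross-sections of \cite{GPR,CGCG} are bilinear in them. We shall
discuss
\begin{align}
\frac{d\sigma_0}{d\cos\theta}&=\frac{|F_{++++}|^2+|F_{+-+-}|^2+|F_{+--+}|^2
 +|F_{++--}|^2+4|F_{+++-}|^2}{128\pi s},\nonumber\\
\frac{d\sigma_3}{d\cos\theta}&=-\frac{\Re\left[F^*_{+++-}
 (F_{++++}+F_{+-+-}+F_{+--+}+F_{++--})\right]}{64\pi s},\label{xs}\\
\frac{d\sigma'_{33}}{d\cos\theta}&=
 \frac{\Re\left[F_{++++}F^*_{++--}\right]+|F_{+++-}|^2}{64\pi s}.\nonumber
\end{align}
The final state is exactly two photons, with no real $W$ or $Z$ emission.

We work at fixed angle, and at fixed $s/m^2\ne4$ for each heavy mass $m$. We
drop powers of the electroweak scale over $\sqrt s$ or $m$, and operators
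generated at the cutoff $4\pi f$. Let $\alpha$ be the Thomson-limit coupling,
let $\alpha_2(\mu)$ be the $\overline{\rm MS}$ coupling of the SM, and put
\begin{equation}
a=\frac{\alpha_2(M_W)}{\pi},\qquad \lambda_s=-i\pi,\qquad
\lambda_t=\ln\frac{-t}{s},\qquad \lambda_u=\ln\frac{-u}{s}.
\end{equation}
A term $a^kL^j$ is assigned the \emph{order} $2k-j$, with the other SM
couplings counted like $a$. We shall find all terms of $F/\alpha^2$ of order at
most 1. At $n$ loops these are $L^{2n-1}$, $L^{2n-2}$ and $L^{2n-3}$.

\subsection{Factorization}

The amplitude is a hard coefficient $C$ at $\mu=\sqrt s$, evolved to $\mu=M_W$
and multiplied there by a matching factor \cite{CFKM}. We take the following
three statements from the literature.

\medskip\noindent
(i) $C$ is the on-shell amplitude for four $W^a$ or $B$ bosons in the unbroken
theory, with its infrared poles subtracted in $\overline{\rm MS}$.

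\medskip\noindent
(ii) It obeys $dC/d\ln\mu=\Gamma C$, where \cite{CFKM,ADS}
\begin{equation}
\Gamma=\frac{\hat\alpha}{\pi}\sum_{i<j}{\bf T}_i\cdot{\bf T}_j
\ln\frac{\mu^2}{-s_{ij}-i0}+\sum_i\frac{d\ln g_i}{d\ln\mu},\qquad
\hat\alpha=\alpha_2\Big(1+\frac{K\alpha_2}{4\pi}\Big),\qquad
K=\frac{70}{9}-\frac{2\pi^2}{3}.
\label{Gam}
\end{equation}
Here ${\bf T}_i$ and $g_i$ are the isospin and the gauge coupling of leg $i$,
and $K$ is the two-loop cusp coefficient for the SM field content. The terms
omitted are a two-loop multiple of the unit matrix without logarithms, and terms
of three or more loops.

\medskip\noindent
(iii) The matching factor is a soft matrix, followed by one collinear factor for
each leg. The soft matrix contains no $L$. At one loop, the exchange of a boson
of mass $M$ contributes to it in proportion to $\ln(M^2/\mu^2)$. The collinear
factor connects a photon only to $W^3$ and $B$, and its logarithm is at most
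linear in $L$ at each loop order. Apart from wave-function terms, its one-loop
value is zero for $B\to\gamma$. For $W^3\to\gamma$ it is, in Feynman gauge,
\begin{equation}
\frac{\alpha_2}{2\pi}\Big[2L_W\ln\frac{\sqrt s}{\mu}-\frac12L_W^2-L_W
-\frac{5\pi^2}{12}+1-\int_0^1dz\,\frac{2-z}{z}\ln(1-z)\Big],
\qquad L_W=\ln\frac{M_W^2}{\mu^2}.
\label{col}
\end{equation}

For four photons and $\mu=M_W$ the matching is very simple. The one-loop soft
term vanishes, since $L_W=0$ and the $Z$ does not couple to the external legs.
There is no evolution below $M_W$, since the legs are neutral. The
$\overline{\rm MS}$ photon--$Z$ mixing at zero momentum is proportional to $L_W$
and also vanishes. The Ward identity for charge renormalization \cite{Denner}
then combines $g_i(M_W)$, the weak mixing angle and the photon residue into
$\sqrt{4\pi\alpha}$ on each leg. Finally, the integral in eqn~(\ref{col}) is
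$1-\pi^2/3$, so the bracket is $-\pi^2/12$. Four $W^3$ legs therefore leave the
factor
\begin{equation}
1-\frac{\pi\alpha_2}{6}.\label{low}
\end{equation}

From now on we divide $C$ by $g_1g_2g_3g_4/(4\pi)^2$. This removes the last term
of eqn~(\ref{Gam}), and the evolved coefficient contributes directly to
$F/\alpha^2$.

\subsection{The hard coefficients}

The coefficients are isospin singlets. There is no singlet with one $W$ leg. The
only singlet with three is $\epsilon^{abc}$, which evolves into a multiple of
itself and has no $333$ component. We are left with zero, two or four $W$ legs.
With four legs we write
\begin{equation}
V^{abcd}=V_se_s+V_te_t+V_ue_u,\qquad
e_s=\delta^{ab}\delta^{cd},\quad e_t=\delta^{ac}\delta^{bd},\quad
e_u=\delta^{ad}\delta^{bc}.
\end{equation}
The photons select the component $\la V\ra\equiv V^{3333}=V_s+V_t+V_u$.

The Yang--Mills Born amplitude is $(8\pi/\alpha_2)\Theta$ in this normalization,
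with
\begin{equation}
\Theta=\frac{h}{stu}\,(s,t,u).
\end{equation}
Here $h=s^2,u^2,t^2$ for the helicities ${+}{+}{+}{+}$, ${+}{-}{+}{-}$,
${+}{-}{-}{+}$, and $h=0$ for the two helicity-flip amplitudes. Note that
$\la\Theta\ra=0$.

Now let a multiplet of isospin $I$ and hypercharge $Y$ run in the loop, with
$Q=T_3+Y$. Put $d=2I+1$ and $\tau_k={\rm tr}\,T_3^k$. Let $w$ be its number of
colours, halved for a real boson or a Weyl fermion. (The parity-odd part of a
Weyl loop is odd under reversal of the loop. It cancels because the traces
needed here are even.) The charged LH multiplets are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & $W_H$ & $\Phi$ & each $T$ & mirror quark doublet & mirror lepton doublet\\\hline
spin $J$ & $1$ & $0$ & $1/2$ & $1/2$ & $1/2$\\
$(I,Y)$ & $(1,0)$ & $(1,1)$ & $(0,2/3)$ & $(1/2,1/6)$ & $(1/2,-1/2)$\\
$w$ & $1/2$ & $1$ & $3$ & $3$ & $1$
\end{tabular}
\end{center}

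Up to reversal there are three orderings of the legs round the loop. Let $P_x$,
for $x=s,t,u$, be the ordered amplitude that has no cut in $x$. We normalize it
so that $\alpha^2{\cal F}$, with ${\cal F}=P_s+P_t+P_u$, is the one-loop photon
amplitude of a particle of unit charge. These functions are listed in Appendix A.

The amplitude $P_t$ multiplies
\begin{equation}
{\rm tr}(T^aT^bT^cT^d)=\Big(\frac{\tau_4}{3}+\frac{\tau_2}{6}\Big)(e_s+e_t+e_u)
-\frac{\tau_2}{2}\,e_t .\label{tr}
\end{equation}
Indeed, cyclicity makes the coefficients of $e_s$ and $e_u$ equal. The two
remaining numbers follow from the $3333$ component and from
${\rm tr}(T^a[T^b,T^c]T^d)=\frac12\tau_2(e_s-e_t)$. With two $W$ legs every
ordering has the trace $Y^2\tau_2\delta^{ab}$, and there are six choices of the
two legs. With no $W$ leg the trace is $dY^4$. We therefore define the following
sums over all multiplets, light and heavy:
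\begin{equation}
f_0=\sum wdY^4{\cal F},\qquad f_2=6\sum wY^2\tau_2{\cal F},\qquad
f_4=\sum w\tau_4{\cal F},\qquad G_x=\sum w\tau_2P_x .\label{fs}
\end{equation}

For the SM fields we use the massless form of the functions,
eqn~(\ref{massless}). Appendix A shows that the $\overline{\rm MS}$ coefficient
then contains the additional term $(4\pi^2/3-4/3)\Theta$. Its first part is
cancelled by the factor (\ref{low}) acting on the Born term. The four-$W$
coefficient, with that factor absorbed, is thus
\begin{equation}
V=\frac{8\pi}{\alpha_2(\sqrt s)}\,\Theta+V',\qquad
V'_x=\frac{f_4}{3}+\frac{G_s+G_t+G_u}{6}-\frac{G_x}{2}-\frac43\Theta_x .
\label{V}
\end{equation}
It satisfies $\la V\ra=f_4$. In terms of the three basic amplitudes of
Appendix A, the gauge triplet, the Higgs doublet and three generations give
\begin{align}
f_0^{\rm SM}&=\tfrac{95}{36}{\cal F}^{[2]}-\tfrac{371}{72}{\cal F}^{[0]},&
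f_2^{\rm SM}&=\tfrac32{\cal F}^{[2]}-\tfrac94{\cal F}^{[0]},\nonumber\\
f_4^{\rm SM}&={\cal F}^{[4]}-\tfrac{13}{4}{\cal F}^{[2]}+\tfrac58{\cal F}^{[0]},&
G_x^{\rm SM}&=P_x^{[4]}-P_x^{[2]}-\tfrac72P_x^{[0]}.\label{SM}
\end{align}

\subsection{The resummed amplitudes}

For triplets, $(T^e)_{aa'}(T^e)_{bb'}=\delta_{ab'}\delta_{ba'}
-\delta_{ab}\delta_{a'b'}$. Hence ${\bf T}_1\cdot{\bf T}_2$ maps
$e_s\to-2e_s$, $e_t\to e_u-e_s$ and $e_u\to e_t-e_s$. On singlets it equals
${\bf T}_3\cdot{\bf T}_4$, and the other channels follow by permutation. For
four $W$ legs eqn~(\ref{Gam}) becomes
\begin{equation}
\Gamma=\frac{\hat\alpha}{\pi}\Big[4\ln\frac{s}{\mu^2}-2\Lambda\Big],\qquad
\Lambda=\begin{pmatrix}
-2\lambda_s&\lambda_u-\lambda_s&\lambda_t-\lambda_s\\
\lambda_u-\lambda_t&-2\lambda_t&\lambda_s-\lambda_t\\
\lambda_t-\lambda_u&\lambda_s-\lambda_u&-2\lambda_u\end{pmatrix}.
\end{equation}
For two $W$ legs with invariant $x$ we have ${\bf T}_i\cdot{\bf T}_j=-2$, so
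$\Gamma=(2\hat\alpha/\pi)[\ln(s/\mu^2)+\lambda_x]$. With no $W$ leg,
$\Gamma=0$.

Since $\Lambda$ does not depend on $\mu$, no path ordering is needed. With
one-loop running, $b_0=19/6$ and $r=1+b_0\hat\alpha(M_W)L/4\pi$, the two
integrals that occur are
\begin{align}
y&=\int_{M_W^2}^s\frac{d\mu^2}{\mu^2}\,\frac{\hat\alpha}{\pi}=\frac4{b_0}\ln r,
\nonumber\\
S&=\int_{M_W^2}^s\frac{d\mu^2}{\mu^2}\,\frac{2\hat\alpha}{\pi}\ln\frac s{\mu^2}
=\frac{32\pi}{b_0^2\,\hat\alpha(M_W)}\,(r\ln r-r+1).
\end{align}
Adding the three evolved coefficients gives our main result. For every helicity,
\begin{equation}
\boxed{\;\frac{F}{\alpha^2}=e^{-S}\big\la e^{y\Lambda}V\big\ra+U f_2+f_0,
\qquad U=\frac{e^{-S/2}}{3}\sum_{x=s,t,u}e^{-y\lambda_x}\;}
\label{main}
\end{equation}
up to terms of order 2 or higher.

We now verify this accuracy. The tree, one-loop and two-loop hard coefficients
have orders $-2$, $0$ and $2$. No factor in the evolution or the matching has
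negative order, so the two-loop coefficient is not needed. The other omissions
are of two kinds.
\begin{itemize}
\item Some omitted factors change the isospin structure. The first are the
two-loop soft matching ($a^2$), the two-loop running in $y$ ($a^3L^2$) and the
three-loop soft anomalous dimension ($a^3L$). They have order at least 4, and so
give order at least 2 even on the Born term.
\item The remaining omitted factors are overall numbers or act on single neutral
legs. The first are $a^2L$, from two-loop anomalous dimensions, running and
collinear matching, and $a^3L^3$, from two-loop running in $S$. They have order
at least 3. Because $\la\Theta\ra=0$, they can act on the Born term only together
with at least one factor $y\Lambda$, of order 1. The result again has order at
least 2.
\end{itemize}
The factor (\ref{low}) differs from 1 at order 2. It matters only on the Born
term, where we have kept it. This establishes eqn~(\ref{main}).

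To expand it, use $y=aL(1+Ka/4-b_0aL/8)+\dots$, $S=aL^2+\dots$ and
$8\pi/\alpha_2(\sqrt s)=8/a+2b_0L$. Write $F/\alpha^2=F^{(1)}+aF^{(2)}+\dots$.
Then
\begin{align}
F^{(1)}&=8\theta_1L+f_0+f_2+f_4,\label{one}\\
F^{(2)}&=-8\theta_1L^3+\Big(4\theta_2+b_0\theta_1-f_4-\frac{f_2}{2}\Big)L^2
+\Big(2K\theta_1-\sum_x\lambda_x\Big[2V'_x+\frac{f_2}{3}\Big]\Big)L+O(L^0),
\label{two}
\end{align}
where
\begin{equation}
\theta_1=\la\Lambda\Theta\ra=-\frac{2h}{stu}\sum_xx\lambda_x,\qquad
\theta_2=\la\Lambda^2\Theta\ra=\frac{2h}{stu}
\Big(s\big[2\lambda_s^2+(\lambda_t-\lambda_u)^2\big]+\text{cyclic}\Big).
\end{equation}

Eqn~(\ref{one}) provides a check. The logarithm in the known $W$ loop, eqn~(5)
of \cite{GPR}, comes from
$16s^2[(L+\lambda_s)(L+\lambda_t)/st+\text{cyclic}]$. Its $L^2$ term cancels
because $s+t+u=0$. Its linear term is $-16L(s/tu)\sum_xx\lambda_x=8\theta_1L$.
We obtained this term from the Born amplitude and $\Lambda$ alone, so the
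agreement tests their sign and normalization. The terms without $L$ agree with
eqns~(5)--(8) of \cite{GPR}, which confirms that the soft matching vanishes at
$\mu=M_W$.

\section{Results and Conclusions}

\subsection{The SM cross-sections}

At $\theta=90^\circ$ we have
$\Lambda=(\ln2-i\pi)\,{\bf T}_1\cdot{\bf T}_2+2\ln2$. The operator
${\bf T}_1\cdot{\bf T}_2$ has the eigenvectors $e_s$, $e_t-e_u$ and
$e_t+e_u-\frac23e_s$, with eigenvalues $-2$, $-1$ and $1$. The second has no
$3333$ component. Hence
\begin{equation}
\la e^{y\Lambda}V\ra=\frac{E_0+2E_2}{3}\,\la V\ra+\frac23(E_0-E_2)V_s,\qquad
E_0=e^{2i\pi y},\quad E_2=8^ye^{-i\pi y}.\label{ninety}
\end{equation}
Eqns~(\ref{V}) and (\ref{SM}) give the following SM values at this angle.
\begin{center}
\begin{tabular}{c|ccccc}
 & $\Theta_s$ & $f_0$ & $f_2$ & $f_4$ & $V'_s$\\\hline
${+}{+}{+}{+}$ & 4 & $-73.9$ & $-46.0$ & $155.4-139.4i$ & $99.7-69.7i$\\
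${+}{-}{+}{-}$ & 1 & $-2.6+31.2i$ & $-1.8+19.7i$ & $13.6-89.7i$ & $22.1-40.3i$\\
${+}{+}{-}{-}$ & 0 & $371/18$ & $9$ & $-5/2$ & $-5/6$\\
${+}{+}{+}{-}$ & 0 & $371/18$ & $9$ & $-5/2$ & $-47/6$
\end{tabular}
\end{center}
Table~\ref{tab} follows by substituting them in eqns~(\ref{main}),
(\ref{ninety}) and (\ref{xs}).

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
$\sqrt s$ & 1 TeV & 2 TeV & 3 TeV\\\hline
$y$ & 0.0534 & 0.0677 & 0.0760\\
$S$ & 0.271 & 0.439 & 0.556\\\hline
$F_{++++}/\alpha^2$, one loop & $-188+874i$ & $-250+1153i$ & $-286+1316i$\\
$F_{++++}/\alpha^2$, resummed & $-230+728i$ & $-286+817i$ & $-309+832i$\\
$F_{+-+-}/\alpha^2$, one loop & $-47+215i$ & $-62+284i$ & $-71+325i$\\
$F_{+-+-}/\alpha^2$, resummed & $-48+189i$ & $-60+217i$ & $-65+224i$\\
$F_{++--}/\alpha^2$, resummed & $26.7+0.2i$ & $26.4+0.3i$ & $26.2+0.3i$\\
$F_{+++-}/\alpha^2$, resummed & $27.3-1.6i$ & $27.0-1.7i$ & $26.8-1.6i$\\\hline
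$d\sigma_0$, resummed/one loop & 0.74 & 0.55 & 0.44\\
$d\sigma_3$, resummed/one loop & 1.44 & 1.31 & 1.21\\
$d\sigma'_{33}$, resummed/one loop & 1.19 & 1.09 & 1.01
\end{tabular}
\caption{\it SM results at $90^\circ$ and leading power, for $M_W=80.4$~GeV and
$\hat\alpha(M_W)=0.0340$. At one loop both helicity-flip amplitudes equal
$244\alpha^2/9$.}
\label{tab}
\end{table}

At 2--3~TeV the one-loop rate is too large by about a factor of two. The
cross-sections $\sigma_3$ and $\sigma'_{33}$ do not share this suppression. They
depend on the flip amplitudes, which come mostly from the unsuppressed term
$f_0$, and on the real part of $F_{++++}$, which grows in magnitude. Their ratios
to $\sigma_0$ therefore increase by factors of 2 to 3 at these energies.

As an indication of convergence, eqn~(\ref{two}) gives at $90^\circ$
\begin{equation}
F^{(2)}_{++++}=(44.4-201.1i)L^3-(512-358i)L^2+(481+542i)L+O(L^0).
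\end{equation}
At 2~TeV the three terms of $aF^{(2)}$ have moduli of about 590, 280 and 50,
while $|F^{(1)}|=1180$. The leading logarithm alone would be a poor
approximation.

\subsection{The LH thresholds}

Let $\beta=(1-4m^2/s)^{1/2}$, continued to $i|\beta|$ below threshold. The terms
linear in $\beta$ produce the cusp at a pair threshold. We insert
eqn~(\ref{thr}) in the amplitudes of Appendix A. For every spin and helicity, the
linear term of $(P_s,P_t,P_u)$ is a multiple of $(0,1,1)$. By eqns~(\ref{fs}),
(\ref{V}) and (\ref{main}), a multiplet of spin $J$ then gives
\begin{equation}
\big(\delta F_{++++},\,\delta F_{++--},\,\delta F_{+-+-},\,\delta F_{+++-}\big)
=4\pi i\beta\alpha^2{\cal N}\,
\Big(2J+1,\;(-1)^{2J}(2J+1),\;\frac{16u^2}{s^2}\delta_{J1},\;0\Big),
\label{cusp}
\end{equation}
with
\begin{equation}
{\cal N}=w\Big\{dY^4+6Y^2\tau_2U+e^{-S}\Big\la e^{y\Lambda}
\Big[\frac{\tau_4}{3}(1,1,1)+\frac{\tau_2}{12}(2,-1,-1)\Big]\Big\ra\Big\}.
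\label{N}
\end{equation}

The factor ${\cal N}$ is common to all helicities. The ratios of the cusp
amplitudes, on which the spin test of \cite{GPR,CGCG} rests, are therefore
unchanged by the logarithms we have summed.

The strength of the cusp does change. At one loop ${\cal N}=w\sum Q^4$. If only
$S$ is kept, eqn~(\ref{N}) makes the replacement
\begin{equation}
Q\;\longrightarrow\;Y+e^{-S/4}\,T_3 ,
\end{equation}
so particles of equal charge, mass and spin no longer give equal signals.

A cusp is seen through the interference $\Re[F^{{\rm SM}*}_{++++}\,\delta F]$.
This appears with $\delta F_{++++}$ in the rate for equal helicities, and with
$\delta F_{++--}$ in $\sigma'_{33}$. Let $R_>$ and $R_<$ be its ratios to the
one-loop value above and below threshold. For $m=1$~TeV and $\theta=90^\circ$ we
obtain the following.
\begin{center}
\begin{tabular}{c|cccc}
 & ${\cal N}$, one loop & ${\cal N}$, resummed & $R_>$ & $R_<$\\\hline
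$W_H$ & $1$ & $0.633+0.125i$ & 0.48 & 0.32\\
$\Phi$ & $17$ & $14.14+0.93i$ & 0.60 & 0.77\\
$T$ & $16/27$ & $16/27$ & 0.71 & 1.15
\end{tabular}
\end{center}
No common rescaling of the one-loop curves reproduces these numbers. Since
$|F^{\rm SM}_{++++}|^2$ falls to $0.54$ of its one-loop value, the $W_H$
interference above threshold needs $0.54/0.48^2\simeq2.3$ times more luminosity
for the same statistical significance.

These statements hold at small but fixed $\beta$. Very close to threshold one
must also include the widths, the mass splittings, and the Coulomb terms that
were resummed for fermions in \cite{ACS2}.

\subsection{Below the thresholds}

At one loop a heavy particle decouples from $\gggg$ at least as fast as $1/m^4$.
The individual ordered amplitudes for helicity flip fall only as $1/m^2$; see
eqn~(\ref{six}). These terms are the matrix elements of the operator
$\epsilon^{abc}W^{a\,\nu}_{\mu}W^{b\,\rho}_{\nu}W^{c\,\mu}_{\rho}$, which heavy
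multiplets are known to generate \cite{HLM}. They cancel in $\la V\ra$, but not
in $\la e^{y\Lambda}V\ra$. The $1/m^2$ part of eqn~(\ref{main}) is
\begin{equation}
\delta F_{++--}=2\,\delta F_{+++-}
=\alpha^2\kappa\,e^{-S}\la e^{y\Lambda}(s,t,u)\ra
=-2\alpha^2\kappa\,aL\sum_xx\lambda_x+\dots,\label{dec}
\end{equation}
where
\begin{equation}
\kappa=\sum_{\rm heavy}\frac{(-1)^{2J}(2J+1)\,w\tau_2}{15m^2}
=\frac1{5m_{W_H}^2}+\frac2{15m_\Phi^2}-\sum_{\rm mirror}\frac{w}{15m^2}.
\end{equation}
The vector $(s,t,u)$ is parallel to $\Theta$. This contribution is therefore in
phase, up to the sign of $\kappa$, with the dominant, Born-induced part of the SM
amplitude. It interferes with that part in $\sigma_3$ and $\sigma'_{33}$, with
opposite signs for bosons and fermions.

For example, take the $W_H$ at $\sqrt s=1$~TeV and $90^\circ$. In units of
$\alpha^4/64\pi s$, eqn~(\ref{dec}) shifts $d\sigma'_{33}/d\cos\theta$ by
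$41\,s/m^2$. The leading one-loop shift is $48\,s^2/m^4$. The new term is the
larger one for $m\gtrsim1.1$~TeV. Both are only about $10^{-4}$ of $d\sigma_0$ or
less, so this changes the decoupling law without offering a practical signal.

\subsection{Summary}

Eqn~(\ref{main}) extends the one-loop LH and SM predictions for $\gggg$ to all
orders in the three leading towers of electroweak logarithms. It applies to any
heavy scalar, fermion or gauge multiplet whose mass does not come from
electroweak breaking. The derivation relies on the published factorization
statements (i)--(iii); we have not evaluated two-loop diagrams directly. The
non-logarithmic two-loop term remains unknown. Power corrections can be restored
at one loop by adding the difference between the exact one-loop amplitude and
eqn~(\ref{one}). At a multi-TeV photon collider the helicity pattern of an LH
threshold remains a valid test of its spin, but the background and the size of
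the signal must be taken from the resummed amplitude.

\appendix
\section{The ordered one-loop amplitudes}

With $m^2\to m^2-i0$, the loop functions are
\begin{align}
\bar B(x)&=-\int_0^1dz\,\ln\Big[1-\frac{z(1-z)x}{m^2}\Big],\qquad
C_0(x)=\frac1x\int_0^1\frac{dz}{z}\ln\Big[1-\frac{z(1-z)x}{m^2}\Big],\nonumber\\
D_0(s,t)&=\int_{z_i\ge0}\frac{d^4z\;\delta(1-\sum z_i)}{(m^2-z_1z_3s-z_2z_4t)^2}.
\end{align}
We abbreviate $\Sigma=D_0(s,t)+D_0(s,u)+D_0(t,u)$ and
$E=2tC_0(t)+2uC_0(u)-tuD_0(t,u)$.

We use the supersymmetric decomposition
$P=n_4P^{[4]}+n_2P^{[2]}+n_0P^{[0]}$ \cite{BM,BM2}, with
\begin{center}
\begin{tabular}{c|cccc}
 & complex scalar & Dirac fermion & massive vector & massless vector\\\hline
$(n_4,n_2,n_0)$ & $(0,0,1)$ & $(0,1,-2)$ & $(1,-4,3)$ & $(1,-4,2)$
\end{tabular}
\end{center}
The amplitudes $P^{[0]}$ and $P^{[2]}$ are those of \cite{BM}, in our
normalization and with the heavy field decoupled from the running coupling. The
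amplitude $P^{[4]}$ belongs to one massive vector, four Dirac fermions and five
scalars. In background Feynman gauge all terms with fewer than four insertions of
the field strength cancel in this combination, and only the scalar box remains
\cite{BM2}.

For the helicities ${+}{+}{+}{+}$,
\begin{align}
P_u^{[4]}&=8s^2D_0(s,t),\qquad
P_u^{[2]}=8sm^2D_0(s,t)-\frac{8s}{t}\bar B(t),\nonumber\\
P_u^{[0]}&=8m^4D_0(s,t)-\frac{8m^2}{t}\bar B(t)
-\frac{4s}{3t}\Big[\Big(1-\frac{4m^2}{t}\Big)\bar B(t)+\frac23\Big].
\end{align}
$P_t$ follows by $t\leftrightarrow u$, and $P_s={\cal F}-P_t-P_u$. The photon
amplitudes are \cite{JT,GPR}
\begin{align}
{\cal F}^{[4]}&=8s^2\Sigma,\qquad {\cal F}^{[2]}=8sm^2\Sigma-4E,\nonumber\\
{\cal F}^{[0]}&=4-\frac{4(u-t)}{s}\big[\bar B(u)-\bar B(t)\big]
+\frac{8m^2tu}{s}D_0(t,u)-4\Big(\frac{2m^2}{s}+\frac{tu}{s^2}\Big)E+8m^4\Sigma .
\end{align}
Crossing to ${+}{-}{+}{-}$ or ${+}{-}{-}{+}$ permutes both the arguments and the
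labels of the $P_x$.

For the flip amplitudes $P^{[4]}=P^{[2]}=0$, and
\begin{align}
{+}{+}{-}{-}:\quad P_u^{[0]}&=8m^4D_0(s,t)-\frac43,\nonumber\\
{+}{+}{+}{-}:\quad P_u^{[0]}&=\Big(8m^4+\frac{4m^2st}{u}\Big)D_0(s,t)-\frac43
+X(s,t)+X(t,s),\\
X(s,t)&=-\frac{8t(u-s)}{su}\Big[m^2C_0(s)+\frac12\Big]
-\frac{8(t-u)}{s^2}\Big[m^2\bar B(s)-\frac s6\Big].\nonumber
\end{align}
The other two orderings follow by permutation. For a massive vector the sums
over orderings are eqns~(A.15)--(A.17) of \cite{GPR}.

\paragraph{Light fields.}
For the SM fields we drop explicit powers of $m$ and substitute
\begin{equation}
\bar B(x)\to2-\lambda_x,\qquad xC_0(x)\to\tfrac12\lambda_x^2,\qquad
xx'D_0(x,x')\to2\lambda_x\lambda_{x'}-\pi^2 .\label{massless}
\end{equation}
This is the limit $m\to0$ with $\ln m^2$ replaced by $\ln s$. It gives the
finite parts of the massless four-gluon amplitudes \cite{BK} at $\mu^2=s$, in the
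four-dimensional helicity scheme and with the usual factor $c_\Gamma$ removed.
Two terms convert these to $\overline{\rm MS}$. Both come from the gauge loop, for
which $w\tau_2=1$.

First, $c_\Gamma$ is $1-\pi^2\epsilon^2/12+\dots$ in $\overline{\rm MS}$
normalization, and it multiplies the pole $4/(st\epsilon^2)$ of the box. This
adds $-\frac83\pi^2\Theta$ to $P$. Second, a gauge boson in $4-2\epsilon$
dimensions has $n_0=2-2\epsilon$, and $P^{[0]}$ has the pole
$-4\Theta/3\epsilon$. This adds $\frac83\Theta$ to $P$. By eqn~(\ref{tr}) the two
together add $(4\pi^2/3-4/3)\Theta$ to the hard coefficient, as stated in the
text.

The bubble terms, which largely cancel in ${\cal F}$, can be checked against the
running coupling. For ${+}{+}{+}{+}$, the $P^{[2]}$ and $P^{[0]}$ parts of
$-G_u^{\rm SM}/2$ add up to $(2b_0\lambda_t-\frac{128}{9})\Theta_u$. The
logarithm turns $8\pi/\alpha_2(\sqrt s)$ into $8\pi/\alpha_2(\sqrt{-t})$, as
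independence of the matching scale requires.

\paragraph{Threshold.}
For $s>4m^2$ and $t<0$,
\[
{\rm Im}\,D_0(s,t)=\frac{2\pi}{s|t|b}\ln\frac{b+\beta}{b-\beta},\qquad
b^2=1+\frac{4m^2u}{st}.
\]
Also ${\rm Im}\,\bar B(s)=\pi\beta$ and
${\rm Im}\,sC_0(s)=-\pi\ln[(1+\beta)/(1-\beta)]$. Since $b^2=s/|t|$ at threshold,
the terms linear in $\beta$ are
\begin{equation}
\delta\bar B(s)=i\pi\beta,\qquad \delta\big(sC_0(s)\big)=-2i\pi\beta,\qquad
\delta D_0(s,t)=\delta D_0(s,u)=\frac{i\pi\beta}{4m^4}.\label{thr}
\end{equation}
They give $\delta P_s=0$ and $\delta P_t=\delta P_u=2\pi i\beta\,c$. Here
$c=16n_4+4n_2+n_0$ for ${+}{+}{+}{+}$, $c=n_0$ for ${+}{+}{-}{-}$,
$c=16n_4u^2/s^2$ for ${+}{-}{+}{-}$, and $c=0$ for ${+}{+}{+}{-}$. By the optical
theorem these values reproduce the unpolarized pair-production cross-sections
$(1,2,19)\,\pi\alpha^2\beta/2m^2$ for $J=0,\frac12,1$.

\paragraph{Low energy.}
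For large $m$,
\[
\bar B(x)=\frac{x}{6m^2}+\frac{x^2}{60m^4}+\dots,\quad
C_0(x)=-\frac1{2m^2}-\frac{x}{24m^4}+\dots,\quad
D_0(s,t)=\frac1{6m^4}+\frac{s+t}{60m^6}+\dots
\]
Each helicity-conserving $P_x$ is then $O(m^{-4})$, while
\begin{equation}
P_x^{[0]}({+}{+}{-}{-})=-\frac{2x}{15m^2}+O(m^{-4}),\qquad
P_x^{[0]}({+}{+}{+}{-})=-\frac{x}{15m^2}+O(m^{-4}).\label{six}
\end{equation}
The one-loop comparison after eqn~(\ref{dec}) uses the known limits for a massive
vector, ${\cal F}_{++++}=14s^2/5m^4$, ${\cal F}_{++--}=(s^2+t^2+u^2)/10m^4$ and
${\cal F}_{+++-}=O(m^{-6})$ \cite{ACS2}.

\begin{thebibliography}{99}
\bibitem{JT} G.~Jikia and A.~Tkabladze, Phys. Lett. B {\bf 323} (1994) 453.
\bibitem{GPR} G.~J.~Gounaris, P.~I.~Porfyriadis and F.~M.~Renard,
 hep-ph/9902230.
\bibitem{LH} N.~Arkani-Hamed, A.~G.~Cohen, E.~Katz and A.~E.~Nelson,
 hep-ph/0206021; H.-C.~Cheng and I.~Low, hep-ph/0308199; J.~Hubisz and P.~Meade,
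 hep-ph/0411264.
\bibitem{CGCG} S.~Rai Choudhury, A.~Goyal, A.~S.~Cornell and N.~Gaur,
 hep-ph/0607167; see also hep-ph/0604162.
\bibitem{DMRS} D.~Dercks, G.~Moortgat-Pick, J.~Reuter and S.~Y.~Shim,
 arXiv:1801.06499.
\bibitem{ACS1} Ajjath A~H, E.~Chaubey and H.-S.~Shao, arXiv:2312.16966.
\bibitem{BDDGW} Z.~Bern, A.~De Freitas, L.~Dixon, A.~Ghinculov and H.~L.~Wong,
 hep-ph/0109079.
\bibitem{BCGO} P.~Bargiela, A.~Chakraborty, G.~Gambuti and M.~A.~Ozcelik,
 arXiv:2603.22423.
\bibitem{ACS2} Ajjath A~H, E.~Chaubey and H.-S.~Shao, arXiv:2604.00099.
\bibitem{BSM} S.~Fichet, G.~von Gersdorff, B.~Lenzi, C.~Royon and M.~Saimpert,
 arXiv:1411.6629; J.~Ellis, N.~E.~Mavromatos, P.~Roloff and T.~You,
 arXiv:2203.17111.
\bibitem{Sud} V.~S.~Fadin, L.~N.~Lipatov, A.~D.~Martin and M.~Melles,
 hep-ph/9910338; J.~H.~K\"uhn, A.~A.~Penin and V.~A.~Smirnov, hep-ph/9912503;
 A.~Denner and S.~Rode, arXiv:2402.10503; J.~M.~Lindert and L.~Mai,
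 arXiv:2604.14320.
\bibitem{DMP} A.~Denner, M.~Melles and S.~Pozzorini, hep-ph/0301241.
\bibitem{CFKM} J.-y.~Chiu, A.~Fuhrer, R.~Kelley and A.~V.~Manohar,
 arXiv:0909.0012 and arXiv:0909.0947. The integral in eqn~(\ref{col}) is
 $-f_S(0,1)$ of J.-y.~Chiu, R.~Kelley and A.~V.~Manohar, arXiv:0806.1240.
\bibitem{BM} Z.~Bern and A.~G.~Morgan, hep-ph/9511336.
\bibitem{wino} M.~Bauer, T.~Cohen, R.~J.~Hill and M.~P.~Solon, arXiv:1409.7392;
 G.~Ovanesyan, T.~R.~Slatyer and I.~W.~Stewart, arXiv:1409.8294.
\bibitem{ADS} S.~M.~Aybat, L.~J.~Dixon and G.~Sterman, hep-ph/0607309.
\bibitem{Denner} A.~Denner, Fortsch. Phys. {\bf 41} (1993) 307,
 arXiv:0709.1075.
\bibitem{HLM} B.~Henning, X.~Lu and H.~Murayama, arXiv:1412.1837.
\bibitem{BM2} Z.~Bern and A.~G.~Morgan, hep-ph/9312218.
\bibitem{BK} Z.~Bern and D.~A.~Kosower, Nucl. Phys. B {\bf 379} (1992) 451;
 Z.~Kunszt, A.~Signer and Z.~Tr\'ocs\'anyi, hep-ph/9305239.
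\end{thebibliography}

\end{document}
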